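\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{plain}

\newcommand{\dd}{\mathrm d}
\newcommand{\dstar}{\mathrm d^*}
\newcommand{\DeltaH}{\Delta_H}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

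\title[Sharp isoperimetric inequalities in every codimension]{Sharp isoperimetric inequalities in every codimension under a curvature operator bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \mbox{$1\leq p\leq n$}, we prove that on a closed $n$-manifold satisfying the normalized curvature condition of Petersen and Wink, every real $(p-1)$-cycle bounds a chain whose mass is at most $|S^p|/(2|S^{p-1}|)$ times its own. The cases $p=1$ and $p=n$ are Myers' theorem and the L\'evy--Gromov bound for the Cheeger constant. Dually, the inequality is a sharp $L^\infty$ counterpart of the Gallot--Meyer eigenvalue estimate. Only manifolds of constant curvature one attain the constant, and among manifolds with suitably convex boundary only the hemisphere does. For closed curves, a lower Ricci bound gives a linear inequality with a constant independent of the dimension.
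\end{abstract}

\maketitle

\section{Introduction}

The sharp eigenvalue estimate for functions has sharp isoperimetric companions, and it is natural to ask whether the same is true for differential forms. When a closed connected $n$-manifold has \mbox{$\Ric\geq(n-1)g$}, Lichnerowicz's bound $\lambda_1\geq n$ is accompanied by Myers' diameter bound and by the L\'evy--Gromov inequality \cite[Appendix~C]{GromovBook}. These two results say how efficiently cycles of dimension $0$ and $n-1$ can be filled. In the intermediate degrees, Gallot and Meyer \cite{GM} found the spectral statement: if the curvature operator is at least the identity, the Hodge Laplacian on $p$-forms is at least $p(n-p+1)$ for $1\leq p\leq n/2$. Chow, Koh and Wu \cite{CKW} recently proved this bound under the weaker condition of Petersen and Wink \cite{PW}, and showed that the extremal metrics are round or Sasakian on the universal cover. We prove the isoperimetric statement, in every degree and under the same hypothesis.

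Write $\mu_1\leq\cdots\leq\mu_{\binom n2}$ for the eigenvalues of the curvature operator $\R$, with $\R=\Id$ on the unit sphere. Given $1\leq p\leq n$, our hypothesis is the pointwise bound
\begin{equation}\label{eq:curvature}
\sum_{j=1}^{\ell}\mu_j\geq\ell,\qquad \ell=\max\{n-p,\,p-1\}.
\end{equation}
For $p\leq n/2$ this is exactly the assumption of \cite{CKW}. It holds for all $p$ when $\R\geq\Id$, but in general it allows negative sectional curvatures.

For a form $\omega$, let $\|\omega\|_\infty$ be its comass, that is, the supremum of its values on orthonormal tuples of tangent vectors. The mass of a current is $\Mass(T)=\sup\{T(\omega):\|\omega\|_\infty\leq1\}$, which for an oriented submanifold is its volume. A \emph{cycle} is a real current $T$ of finite mass with $\partial T=0$; in dimension zero we require $T(1)=0$. Set
\[
\Fill(T)=\inf\{\Mass(S):\partial S=T\},\qquad
F_p(M,g)=\sup_T\frac{\Fill(T)}{\Mass(T)},
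\]
where $T$ ranges over the nonzero $(p-1)$-cycles. A great sphere $S^{p-1}\subset S^n$, filled by a $p$-dimensional hemisphere, gives the ratio
\[
c_p=\frac{|S^p|}{2|S^{p-1}|}=\int_0^{\pi/2}\cos^{p-1}r\,dr.
\]

\begin{maintheorem}\label{thm:closed}
Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq3$, satisfying \eqref{eq:curvature} for some $1\leq p\leq n$. Then every $(p-1)$-cycle $T$ is the boundary of a real current $S$ with
\[
\Mass(S)\leq c_p\,\Mass(T),
\]
and the coexact primitive $\alpha$ of every exact $p$-form $\omega$ satisfies $\|\alpha\|_\infty\leq c_p\|\omega\|_\infty$. In particular,
\[
F_p(M,g)\leq F_p(S^n)=c_p.
\]
If $F_p(M,g)=c_p$, then $M$ has constant sectional curvature one.
\end{maintheorem}

Since $F_1$ is half the diameter and $c_1=\pi/2$, the case $p=1$ is Myers' theorem. On an orientable manifold $F_n$ is the reciprocal of the Cheeger constant, and the case $p=n$ is the linear form of the L\'evy--Gromov inequality. In these two degrees our proof uses only the Ricci bound; see Remark~\ref{rem:ricci}. For $2\leq p\leq n-1$, the theorem appears to be new even when $\R\geq\Id$. As $c_2=1$, it says in particular that every closed curve bounds a real chain of area at most its length.

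For an integral cycle, $\Fill(T)$ is the infimum of $\Mass(S)/N$ over positive integers $N$ and integral currents with $\partial S=NT$ \cite{Federer}. Passing to multiples is unavoidable, because spherical space forms satisfy \eqref{eq:curvature} and may have torsion in homology. The rigidity statement must also allow quotients, since $F_p(\mathbb{RP}^n)=c_p$ for even $p$. On the other hand, the nonround Sasakian metrics that are extremal for the eigenvalue \cite{Gallot,CKW} have $F_p<c_p$. Thus the filling constant detects constant curvature in every degree, which the first eigenvalue does not.

Suppose next that $M$ has a smooth boundary $\Sigma$, with outward unit normal $\nu$, shape operator $A=\nabla\nu$ and principal curvatures $\kappa_1\leq\cdots\leq\kappa_{n-1}$. Currents act on forms that are smooth up to $\Sigma$, so cycles and fillings are absolute. We assume that $\Sigma$ is weakly $q$-convex:
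\begin{equation}\label{eq:convex}
\kappa_1+\cdots+\kappa_q\geq0,\qquad q=\max\{p-1,\,1\}.
\end{equation}

\begin{maintheorem}\label{thm:boundary}
Let $(M^n,g)$ be a compact connected Riemannian manifold with nonempty smooth boundary, $n\geq3$, satisfying \eqref{eq:curvature} and \eqref{eq:convex} for some $1\leq p\leq n$. Then
\[
F_p(M,g)\leq c_p,
\]
with equality precisely when $M$ is isometric to the unit hemisphere.
\end{maintheorem}

For $2\leq p\leq n-1$, condition \eqref{eq:convex} cannot be relaxed to the $p$-convexity used for the eigenvalue problem in \cite{CKW}. Indeed, a thin tube around a great $S^{p-1}\subset S^n$ has $p$-convex boundary, and its core does not bound in it. Likewise, for $3\leq p\leq n-1$ the products $S^{p-1}\times S^{n-p+1}$ show that a Ricci bound gives no control of $F_p$. In the one remaining degree it does.

\begin{maintheorem}\label{thm:ricci}
Every closed connected Riemannian manifold $(M^n,g)$ with $n\geq3$ and $\Ric\geq(n-1)g$ satisfies $F_2(M,g)\leq1+\pi/2$.
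\end{maintheorem}

We do not claim that this last constant is optimal.

The eigenvalue estimates of \cite{GM,CKW} come from an integral identity, whereas Theorems~\ref{thm:closed} and~\ref{thm:boundary} come from a maximum principle. We regard a pair of forms of degrees $p-1$ and $p$ as one $p$-form $\Psi$ on the bundle $\mathbb Re_0\oplus TM$, with the connection of the metric cone. Its parallel sections are the special Killing pairs of \cite{Semmelmann}, which describe spectral equality in \cite{CKW}. We evolve the pair $(0,\omega)$ by a heat flow adapted to this connection. The value of $\Psi$ on each oriented $p$-plane is then bounded by a function of time and of the angle between the plane and $e_0$, namely a solution of the scalar heat equation on $S^n$. At a first point of contact, the curvature is paired with a nonnegative Hessian on the orthogonal group whose largest eigenvalue is at most $1/\ell$ times its trace, so \eqref{eq:curvature} gives the right sign. Finally, the coexact primitive of $\omega$ is a time integral of the first component of $\Psi$ against an explicit \emph{positive} weight, and no step loses anything on the sphere. At equality, a strong maximum principle produces a parallel field of $p$-planes on the cone.

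The use of a one-dimensional heat solution as a barrier is in the spirit of Andrews and Clutterbuck \cite{AC}. The way eigenvalue sums of $\R$ enter is due to Petersen and Wink \cite{PW}; see \cite{Wink} for a recent refinement of their vanishing theorem. Pointwise bounds for the derivatives of the Hodge heat semigroup, which lead to nonsharp estimates of this type, were obtained probabilistically in \cite{DT}.

Sharp isoperimetric inequalities in higher codimension begin with Almgren's theorem in Euclidean space \cite{Almgren}; Schulze \cite{Schulze} treated two-dimensional cycles in Cartan--Hadamard manifolds. Gromov \cite{GromovFill} discusses extensions of Almgren's variational method to curved spaces, where it applies to cycles smaller than every minimal one, as well as the filling of cycles in round spheres by random cones. The latter method depends on the symmetry of the sphere. The reciprocal of $F_2$, defined using closed curves, is the Cheeger constant for one-forms of Boulanger and Courtois \cite{BC}, and is related to magnetic flows in \cite{Rudd}. Theorems~\ref{thm:closed} and~\ref{thm:ricci} bound it from below in terms of curvature alone.

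\section{The isoperimetric estimate and its equality case}

Throughout this section $M$ is compact and connected, $n\geq3$, and \eqref{eq:curvature} holds. The boundary is either empty or satisfies \eqref{eq:convex}. The Hodge Laplacian $\DeltaH=\dd\dstar+\dstar\dd$ carries the absolute boundary conditions $\iota_\nu\omega=\iota_\nu\dd\omega=0$, and $\Delta=\operatorname{div}\nabla$ on functions.

\subsection{A heat flow for pairs of forms}

Identify $\Lambda^2TM$ with the skew-symmetric endomorphisms, so that $v\wedge v'$ generates the unit speed rotation from $v$ to $v'$ when these vectors are orthonormal. Let $X_j$ be an orthonormal eigenbasis of $\R$ with eigenvalues $\mu_j$. In Poor's form \cite{Poor,PW}, the Weitzenb\"ock formula reads
\[
\DeltaH=\nabla^*\nabla+\Q,\qquad \Q=-\sum_j\mu_jX_j^2,
\]
and $-\sum_jX_j^2=i(n-i)$ on forms of degree $i$. We put $\Q_0=-\sum_j(\mu_j-1)X_j^2$.

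Let $E=\mathbb Re_0\oplus TM$ be the orthogonal sum with $|e_0|=1$, equipped with the metric connection
\[
D_Xe_0=X,\qquad D_XY=\nabla_XY-\langle X,Y\rangle e_0.
\]
Automorphisms of $T_xM$ act on $E_x$ by fixing $e_0$. We write a section of $\Lambda^pE^*$ as $\Psi=e^0\wedge\alpha+\eta=(\alpha,\eta)$, with $\alpha\in\Omega^{p-1}(M)$ and $\eta\in\Omega^p(M)$. Then
\begin{equation}\label{eq:D}
D_X(\alpha,\eta)=\bigl(\nabla_X\alpha-\iota_X\eta,\ \nabla_X\eta+X^\flat\wedge\alpha\bigr).
\end{equation}
Differentiating again and taking the trace gives
\[
D^*D(\alpha,\eta)=\bigl(\nabla^*\nabla\alpha-2\dstar\eta+(n-p+1)\alpha,\ \nabla^*\nabla\eta-2\dd\alpha+p\,\eta\bigr).
\]
Define $\LL=D^*D+\Q_0$. With $n_0=\frac{n-1}2$ and $m=\frac{n+1}2-p$, we obtain
\begin{equation}\label{eq:L}
\LL+n_0^2=\begin{pmatrix}\DeltaH+(m+1)^2&-2\dstar\\-2\dd&\DeltaH+(m-1)^2\end{pmatrix}.
\end{equation}

The operators $\dd$ and $\dstar$ preserve the absolute eigenspaces of $\DeltaH$; see \cite[Lemma~2.4]{CKW}. Hence $\LL$ acts symmetrically on the $\lambda$-eigenspace of $\DeltaH$ in $\Omega^{p-1}\oplus\Omega^p$, with eigenvalues $\lambda+O(1+\sqrt\lambda)$. This defines $e^{-t\LL}$ on $L^2$. For $t>0$ it maps $L^2$ continuously to smooth pairs satisfying the absolute boundary conditions. If the initial pair is smooth and compactly supported in the interior, the solution is smooth up to $t=0$.

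Let $\G\to M$ be the bundle of unit simple $p$-vectors in $E$. For $\xi\in\G$, let $r(\xi)\in[0,\pi/2]$ be the angle between $e_0$ and the plane of $\xi$, so that $\sin r(\xi)=|e_0\wedge\xi|$. The connection $D$ defines horizontal lifts $\widetilde X$ of vector fields to $\G$, and a horizontal Laplacian
\[
\Delta^h=\sum_{i=1}^n\bigl(\widetilde e_i\widetilde e_i-\widetilde{\nabla_{e_i}e_i}\bigr),
\]
where $e_1,\ldots,e_n$ is a local orthonormal frame. Equivalently, $\Delta^h$ is the sum of the second derivatives along the horizontal lifts of $n$ orthogonal unit speed geodesics.

On $S^n$, let $r$ also denote the distance to a fixed great sphere $S^{p-1}$. By a \emph{model solution} we mean a solution $v(r,t)$ of the heat equation on $S^n$ that depends only on $r$ and $t$ and is continuous up to $t=0$. For $t>0$, the function $v(r(\xi),t)$ is smooth on $\G$: it is the value at $e_0$ of the corresponding solution on the unit sphere of $E_x$, with the plane of $\xi$ cutting out the great sphere. Along a unit speed geodesic $\gamma$ we have $D_se_0=\gamma'$ and $D_s\gamma'=-e_0$. In a $D$-parallel frame, therefore,
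\begin{equation}\label{eq:develop}
e_0(\gamma(s))=\cos s\,e_0+\sin s\,\gamma'(0).
\end{equation}
Thus $e_0$ moves along a great circle while a horizontal $\xi$ stays fixed, and $v(r(\xi),t)$ is annihilated by $\partial_t-\Delta^h$. If $\partial_t\Psi=-\LL\Psi$, it follows that
\begin{equation}\label{eq:evolution}
(\partial_t-\Delta^h)\bigl(v(r(\xi),t)-\Psi_t(\xi)\bigr)=(\Q_0\Psi_t)(\xi).
\end{equation}

\subsection{The comparison principle}

The estimates need only the case $\delta=0$ of the next lemma. The general case is used at equality.

\begin{lemma}\label{lem:algebra}
Let $\Psi\in\Lambda^pE_x^*$ and $\xi\in\G_x$, and put $\phi(U)=\Psi(U\xi)$ for $U\in\mathrm{GL}(T_xM)$. Suppose that $\delta\geq0$ and
\[
\phi(U)\leq\phi(\Id)+\delta,\qquad
\left|\frac{d}{ds}\Big|_{0}\phi(e^{sX})\right|\leq\delta,\qquad
\frac{d^2}{ds^2}\Big|_{0}\phi(e^{sX})\leq\delta
\]
for all orthogonal $U$ and all unit $X\in\Lambda^2T_xM$.
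\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $(\Q_0\Psi)(\xi)\geq-C\delta$, where $C$ depends only on $n$ and a bound for $|\R|$.
\item If $\delta=0$ and $B$ is a symmetric endomorphism of $T_xM$ whose lowest $q$ eigenvalues have nonnegative sum, then $\frac d{ds}\big|_0\phi(e^{sB})\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane of $\xi$ meets $T_xM$ in dimension at least $p-1$. Hence, in a suitable orthonormal basis, $\xi=e_1\wedge\cdots\wedge e_{p-1}\wedge(\cos\vartheta\,e_0+\sin\vartheta\,e_p)$ for some $\vartheta\in\mathbb R$, and
\[
\phi(U)=\beta(Ue_1,\ldots,Ue_{p-1})+\zeta(Ue_1,\ldots,Ue_p)
\]
for forms $\beta$ and $\zeta$ on $T_xM$. Set $a=\beta(e_1,\ldots,e_{p-1})$ and $b=\zeta(e_1,\ldots,e_p)$. Reversing $e_p$ shows that $b\geq-\delta$. If $p\geq2$, reversing both $e_1$ and $e_p$ shows that $a\geq-\delta$.

Consider the quadratic form $H(X)=-\frac{d^2}{ds^2}\big|_0\phi(e^{sX})$ on $\Lambda^2T_xM$. Then
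\[
(\Q_0\Psi)(\xi)=\sum_j(\mu_j-1)H(X_j),\qquad
\tr H=(p-1)(n-p+1)a+p(n-p)b,
\]
and $H'=H+\delta|\cdot|^2$ is nonnegative. We claim that
\begin{equation}\label{eq:top}
\ell\,\lambda_{\max}(H')\leq\tr H'+C\delta.
\end{equation}
Since $\sqrt{H'}$ is a seminorm, Cauchy--Schwarz shows that $\lambda_{\max}(H')$ is at most the sum of the largest eigenvalues of the restrictions of $H'$ to the summands of any orthogonal decomposition. Note also that $H$ vanishes on
\[
\mathfrak h=\Lambda^2\langle e_1,\ldots,e_{p-1}\rangle\oplus\Lambda^2\langle e_{p+1},\ldots,e_n\rangle,
\]
because these rotations fix $\xi$.

Suppose first that $\ell=n-p$. We use the decomposition
\[
\Lambda^2T_xM=\mathfrak h\oplus\bigl(e_p\wedge\langle e_{p+1},\ldots,e_n\rangle\bigr)\oplus\bigoplus_{i<p}e_i\wedge\langle e_p,\ldots,e_n\rangle.
\]
On unit vectors of the second summand, $H=b$. Let $i<p$, and let $v=\tau e_p+v'$ be a unit vector with $v'\in\langle e_{p+1},\ldots,e_n\rangle$. The rotation generated by $e_i\wedge v$ fixes the bivector $e_i\wedge v$ and the vector $e_p-\tau v$. The second derivative of $e_i\wedge e_p$ under this rotation is thus $-e_i\wedge(e_p-\tau v)$, and
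\[
H(e_i\wedge v)=a+(1-\tau^2)b-\tau\,\zeta(e_1,\ldots,e_{p-1},v')\leq a+b+2\delta.
\]
Here we used that $\zeta(e_1,\ldots,e_{p-1},v')$ is the derivative of $\phi$ in the direction $e_p\wedge v'$. Summing over the summands gives $\lambda_{\max}(H')\leq(p-1)a+pb+C\delta$. This proves \eqref{eq:top}, since
\[
\tr H=(n-p)\bigl((p-1)a+pb\bigr)+(p-1)a.
\]

Suppose next that $\ell=p-1$, so that $p\geq2$. We now use
\[
\Lambda^2T_xM=\mathfrak h\oplus\bigl(e_p\wedge\langle e_1,\ldots,e_{p-1}\rangle\bigr)\oplus\bigoplus_{j>p}e_j\wedge\langle e_1,\ldots,e_p\rangle.
\]
On unit vectors of the second summand, $H=a$. After rotating $e_1,\ldots,e_{p-1}$, a given unit vector in $\langle e_1,\ldots,e_p\rangle$ has the form $v=\tau e_p+\tau'e_{p-1}$. For $j>p$, the second derivative of $e_{p-1}$ under the rotation generated by $e_j\wedge v$ is $-\tau'v$, so
\[
H(e_j\wedge v)=b+\tau'^2a+\tau\tau'\beta(e_1,\ldots,e_{p-2},e_p)\leq a+b+2\delta,
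\]
because $\beta(e_1,\ldots,e_{p-2},e_p)$ is the derivative of $\phi$ in the direction $e_{p-1}\wedge e_p$. Hence $\lambda_{\max}(H')\leq(n-p+1)a+(n-p)b+C\delta$, and \eqref{eq:top} follows from
\[
\tr H=(p-1)\bigl((n-p+1)a+(n-p)b\bigr)+(n-p)b.
\]

Let $h=\max\{\lambda_{\max}(H'),\ell^{-1}\tr H'\}$. Then $0\leq H'(X_j)\leq h$ and $0\leq\ell h-\tr H'\leq C\delta$. By \eqref{eq:curvature},
\[
\begin{aligned}
\sum_j(\mu_j-1)H'(X_j)&\geq(\mu_\ell-1)\tr H'+h\sum_{j\leq\ell}(\mu_j-\mu_\ell)\\
&=h\sum_{j\leq\ell}(\mu_j-1)-(\mu_\ell-1)(\ell h-\tr H')\geq-C\delta.
\end{aligned}
\]
Replacing $H'$ by $H$ changes the left side by at most $C\delta$, which proves (i).

For (ii), write $B$ as the sum of a skew-symmetric matrix and an upper triangular matrix in the basis $e_1,\ldots,e_n$. The derivative of $\phi$ vanishes on the first, and the second has the same diagonal as $B$. Therefore
\[
\frac d{ds}\Big|_0\phi(e^{sB})=a\sum_{i<p}B_{ii}+b\sum_{i\leq p}B_{ii}.
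\]
The trace of $B$ on any subspace of dimension at least $q$ is nonnegative, and the first sum is empty if $p=1$. Both terms are thus nonnegative.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\Psi$ solve $\partial_t\Psi=-\LL\Psi$ with absolute boundary conditions, and let $\psi$ solve $\partial_t\psi=\Delta\psi$ with Neumann boundary conditions, both smoothly on $M\times[0,\infty)$. Let $v$ be a model solution. If
\[
v(r(\xi),t)-\Psi_t(\xi)\geq\psi(x,t)\qquad\text{for all }x\in M,\ \xi\in\G_x
\]
holds at $t=0$, then it holds for all $t\geq0$.
\end{lemma}

\begin{proof}
Choose a smooth function $\varphi>0$ on $M$ with $\partial_\nu\varphi>0$ on $\Sigma$, and a constant $C_0>\max|\Delta\varphi|$. For $\varepsilon>0$, the function
\[
W=v(r(\xi),t)-\Psi_t(\xi)-\psi+\varepsilon(\varphi+C_0t)
\]
is positive at $t=0$. It suffices to show that it stays positive. Otherwise, let $t>0$ be the first time at which it vanishes, say at $\xi\in\G_x$. All terms of $W$ other than $\Psi_t(\xi)$ are invariant under $\mathrm O(T_xM)$, so Lemma~\ref{lem:algebra} applies with $\delta=0$. If $x$ is an interior point, then \eqref{eq:evolution} gives the contradiction
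\[
0\geq(\partial_t-\Delta^h)W=(\Q_0\Psi_t)(\xi)+\varepsilon(C_0-\Delta\varphi)>0.
\]

Suppose that $x\in\Sigma$, and let $\bar\xi$ be the reflection of $\xi$ in $\nu^\perp\subset E_x$. Since $\iota_\nu\Psi=0$, the function $W$ vanishes at $\bar\xi$ too. Hence $\widetilde\nu W\leq0$ at both points. By \eqref{eq:develop} and the reflection symmetry, the contributions of $v$ to these two derivatives cancel. Adding them gives
\begin{equation}\label{eq:hopf}
0\geq-2(D_\nu\Psi)^{\mathrm{tan}}(\xi)+2\varepsilon\,\partial_\nu\varphi,
\end{equation}
where ``tan'' denotes the part of a form not containing $\nu^\flat$. Let $e_1,\ldots,e_{n-1}$ be principal directions at $x$. If a form $\eta$ satisfies the absolute boundary conditions, then $\iota_\nu\nabla_{e_i}\eta=-\kappa_i\iota_{e_i}\eta$, and so
\[
0=\iota_\nu\dd\eta=(\nabla_\nu\eta)^{\mathrm{tan}}+\sum_i\kappa_i\,e^i\wedge\iota_{e_i}\eta.
\]
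Apply this to both components of $\Psi$, and extend $A$ to an endomorphism $B$ of $T_xM$ by $B\nu=\kappa_{n-1}\nu$. By \eqref{eq:D}, $\iota_\nu\Psi=0$ and Lemma~\ref{lem:algebra}(ii),
\[
-(D_\nu\Psi)^{\mathrm{tan}}(\xi)=\sum_i\kappa_i\,(e^i\wedge\iota_{e_i}\Psi)(\xi)=\frac d{ds}\Big|_0\Psi(e^{sB}\xi)\geq0.
\]
This contradicts \eqref{eq:hopf}.
\end{proof}

From now on, $u$ is the model solution with $u(r,0)=\sin r$. For a $p$-form $\omega$ we write
\begin{equation}\label{eq:w}
\Psi_t=(\alpha_t,\eta_t)=e^{-t\LL}(0,\omega),\qquad w(\xi,t)=u(r(\xi),t)-\Psi_t(\xi).
\end{equation}

\begin{proposition}\label{prop:heat}
If $\omega$ is a measurable $p$-form with comass at most one almost everywhere, then $w\geq0$ on $\G\times(0,\infty)$. In particular, $\|\alpha_t\|_\infty\leq u(0,t)\leq1$.
\end{proposition}

\begin{proof}
The projection of $\xi$ to $\Lambda^pTM$ is a simple $p$-vector of length $\sin r(\xi)$, so $w(\cdot,0)\geq0$. If $\omega$ is smooth and compactly supported in the interior, Lemma~\ref{lem:comparison} with $\psi=0$ gives $w\geq0$. A general $\omega$ is an $L^2$ limit of such forms of comass at most one: mollify its components in local orthonormal frames, and use a partition of unity and a cutoff. The inequality passes to the limit for $t>0$. The last assertion follows by taking $\xi=e_0\wedge\theta$, where $\theta$ is a unit simple $(p-1)$-vector.
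\end{proof}

\subsection{The isoperimetric estimates}

Let $K=\dstar G$, where $G$ is the Green operator of $\DeltaH$ on $p$-forms. By the Hodge decomposition, $K\omega$ is the coexact primitive of $\omega$ whenever $\omega$ is exact. Define a positive function on $(0,\infty)$ by
\[
k(t)=e^{-n_0^2t}\int_0^\infty\frac{\cosh ms}{\sinh s}\,\frac{s\,e^{-s^2/4t}}{\sqrt{4\pi t^3}}\,ds.
\]

\begin{lemma}\label{lem:representation}
For every $p$-form $\omega\in L^2$, we have
\[
K\omega=\lim_{\varepsilon\downarrow0}\int_\varepsilon^{1/\varepsilon}k(t)\,\alpha_t\,dt
\]
in $L^2$. The convergence is smooth if $M$ is closed and $\omega$ is smooth.
\end{lemma}

\begin{proof}
There is an orthonormal basis of eigenforms, each of which is coclosed or exact. For a coclosed eigenform, $K\omega$ and $\alpha_t$ vanish. Let $\omega$ be an exact eigenform with eigenvalue $\lambda>0$, and put $\sigma=\sqrt{\lambda+m^2}$. By \eqref{eq:L}, in the basis $(\lambda^{-1/2}\dstar\omega,0)$, $(0,\omega)$ we have
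\[
\LL+n_0^2=\sigma^2+1+2J,\qquad J=\begin{pmatrix}m&-\sqrt\lambda\\-\sqrt\lambda&-m\end{pmatrix},\qquad J^2=\sigma^2.
\]
Exponentiating gives
\begin{equation}\label{eq:multiplier}
\alpha_t=e^{n_0^2t}\,\frac{e^{-t(\sigma-1)^2}-e^{-t(\sigma+1)^2}}{2\sigma}\,\dstar\omega.
\end{equation}
By Proposition~\ref{prop:heat}, $\alpha_t$ stays bounded as $t\to\infty$, so $|\sigma-1|\geq n_0\geq1$. As $\sigma>0$, this means $\sigma\geq n_0+1$. (Equivalently, $\lambda\geq p(n-p+1)$, which is the bound of \cite{GM,CKW} for exact forms.) The classical subordination formula
\[
e^{-sy}=\int_0^\infty\frac{s\,e^{-s^2/4t}}{\sqrt{4\pi t^3}}\,e^{-ty^2}\,dt\qquad(s>0,\ y\geq0)
\]
may therefore be applied with $y=\sigma\pm1$. By Tonelli's theorem, the integral against $k(t)\,dt$ of the positive coefficient in \eqref{eq:multiplier} equals
\[
\frac1{2\sigma}\int_0^\infty\frac{\cosh ms}{\sinh s}\bigl(e^{-s(\sigma-1)}-e^{-s(\sigma+1)}\bigr)ds
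=\frac1\sigma\int_0^\infty e^{-s\sigma}\cosh ms\,ds=\frac1{\sigma^2-m^2}=\frac1\lambda.
\]
The truncated integrals increase to $1/\lambda$. Dominated convergence in the eigenform expansion gives convergence in $L^2$, and in every Sobolev norm if $M$ is closed and $\omega$ is smooth.
\end{proof}

\begin{lemma}\label{lem:sphere}
We have $\int_0^\infty k(t)\,u(0,t)\,dt=c_p$. Moreover, every current in $S^n$ bounded by a great sphere $S^{p-1}$ has mass at least $c_p|S^{p-1}|$.
\end{lemma}

\begin{proof}
On $S^n$, the bundle $E$ is $S^n\times\mathbb R^{n+1}$, the section $e_0$ is the position vector, $D$ is the trivial connection, and $\Q_0=0$. Thus $e^{-t\LL}$ is the scalar heat flow on components. Let $\xi$ be the constant unit $p$-vector whose plane cuts out $S^{p-1}$. In the coordinates in which the metric is $dr^2+\cos^2r\,g_{S^{p-1}}+\sin^2r\,g_{S^{n-p}}$, the constant form dual to $\xi$ restricts to $-\sin r\cos^{p-1}r\,\dd r\wedge\vol_{S^{p-1}}$. For $p=1$, we read $\vol_{S^0}$ as the orientation $\pm1$.

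Let $\chi:[0,\pi/2]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\pi/2$. Set
\begin{equation}\label{eq:calibration}
\beta=\left(\int_r^{\pi/2}\chi(s)\cos^{p-1}s\,ds\right)\vol_{S^{p-1}},\qquad
\omega=\dd\beta=-\chi(r)\cos^{p-1}r\,\dd r\wedge\vol_{S^{p-1}}.
\end{equation}
These forms are smooth, since near $r=\pi/2$ the form $\beta$ is the restriction of $\frac1p\iota_{e_0}\xi^\flat$. We have $\|\omega\|_\infty\leq1$ and $\Psi_0(\xi)=\chi(r)\sin r$. Along $S^{p-1}$ we have $\xi=e_0\wedge\theta$, with $\theta$ the unit tangent $(p-1)$-vector. Hence $\alpha_t(\theta)=u_\chi(0,t)$, where $u_\chi$ is the model solution with initial value $\chi(r)\sin r$. Since $K\omega-\beta$ is closed and $S^{p-1}$ bounds, Lemma~\ref{lem:representation} gives
\[
\int_0^\infty k(t)\,u_\chi(0,t)\,dt=\frac1{|S^{p-1}|}\int_{S^{p-1}}\beta=\int_0^{\pi/2}\chi(s)\cos^{p-1}s\,ds.
\]
If $\partial S=S^{p-1}$, then also $\Mass(S)\geq S(\omega)=\int_{S^{p-1}}\beta$. Both assertions follow by monotone convergence as $\chi\uparrow1$.
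\end{proof}

\begin{proposition}\label{prop:estimate}
Let $\|K\|$ be the supremum of $\|K\omega\|_\infty$ over smooth $p$-forms with $\|\omega\|_\infty\leq1$. Every $(p-1)$-cycle $T$ bounds a current of mass at most $\|K\|\,\Mass(T)$, and
\[
F_p(M,g)\leq\|K\|\leq c_p.
\]
\end{proposition}

\begin{proof}
Let $\|\omega\|_\infty\leq1$. By Proposition~\ref{prop:heat} and Lemma~\ref{lem:sphere}, the integral in Lemma~\ref{lem:representation} converges uniformly. For every unit simple $(p-1)$-vector $\theta$,
\begin{equation}\label{eq:deficit}
c_p-(K\omega)(\theta)=\int_0^\infty k(t)\,w(e_0\wedge\theta,t)\,dt\geq0.
\end{equation}
Thus $\|K\|\leq c_p$.

We next note that $T$ vanishes on closed forms. For $p=1$ this is the condition $T(1)=0$. For $p\geq2$, put $i=p-1$. Since $\max\{i,n-i\}\geq\ell$, the lowest $\max\{i,n-i\}$ eigenvalues of $\R$ have average at least one. By \cite{PW}, this gives $\Q\geq i(n-i)>0$ on $i$-forms. The boundary term of the integrated Weitzenb\"ock formula \cite[Lemma~2.1]{CKW} is nonnegative when $\Sigma$ is weakly $i$-convex. Hence there is no nonzero absolute harmonic $i$-form, and every closed $i$-form is exact.

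Define $S(\omega)=T(K\omega)$ for smooth $p$-forms $\omega$. Then $\Mass(S)\leq\|K\|\,\Mass(T)$. For any smooth $(p-1)$-form $\beta$, the form $K\dd\beta-\beta$ is closed, so $\partial S(\beta)=T(K\dd\beta)=T(\beta)$.
\end{proof}

\begin{remark}\label{rem:ricci}
The proofs of Theorems~\ref{thm:closed} and~\ref{thm:boundary} use \eqref{eq:curvature} only through Lemma~\ref{lem:algebra}(i) and the positivity of $\Q$ just invoked. For $p\in\{1,n\}$ it can be replaced by $\Ric\geq(n-1)g$. Indeed, for $p=1$ we have $\zeta^\sharp=be_1+O(\delta)$ in Lemma~\ref{lem:algebra}, and $(\Q_0\Psi)(\xi)=(\Ric-(n-1)g)(\zeta^\sharp,e_1)\geq-C\delta$. For $p=n$ the same argument applies to $\star\beta$, $e_n$ and $a$, because $\Q$ on $(n-1)$-forms is conjugate to $\Ric$ under the local Hodge star.
\end{remark}

\subsection{Equality in the isoperimetric estimate}

\begin{lemma}\label{lem:independent}
For distinct $r_1,\ldots,r_N\in[0,\pi/2]$, the functions $t\mapsto u(r_i,t)$ on $(0,\infty)$ are linearly independent.
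\end{lemma}

\begin{proof}
In the variable $z=\sin^2r$, the volume measure of $S^n$ is a multiple of $\varpi(z)\,dz$, where $\varpi=z^{(n-p-1)/2}(1-z)^{(p-2)/2}$. The eigenfunctions depending only on $r$ are the orthogonal polynomials $P_j$ for this weight, with $\deg P_j=j$, and
\[
u=\sum_{j\geq0}\gamma_j\,e^{-2j(2j+n-1)t}P_j(z).
\]
By the Rodrigues formula, $\gamma_j$ is a nonzero multiple of
\[
\int_0^1\sqrt z\,\frac{d^j}{dz^j}\bigl(z^j(1-z)^j\varpi\bigr)\,dz=(-1)^j\int_0^1\Bigl(\frac{d^j}{dz^j}\sqrt z\Bigr)z^j(1-z)^j\varpi\,dz.
\]
The boundary terms vanish because both exponents in $\varpi$ are at least $-\frac12$. The last integrand has a fixed sign, so $\gamma_j\neq0$. A relation $\sum_ia_iu(r_i,t)=0$ for all $t$ therefore gives $\sum_ia_iP_j(\sin^2r_i)=0$ for all $j$. The $P_j$ span all polynomials, so every $a_i$ vanishes.
\end{proof}

We use the version of Bony's strong maximum principle due to Brendle and Schoen \cite{BS}; see also \cite[Chapter~9]{Brendle}. Let $Y_1,\ldots,Y_n$ be smooth vector fields on an open subset of a Euclidean space, and let $f\geq0$ be a smooth function with
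\begin{equation}\label{eq:bony}
\sum_i\partial^2f(Y_i,Y_i)\leq C\,N(f),\qquad N(f)=f+|\partial f|-\inf_{|y|\leq1}\partial^2f(y,y).
\end{equation}
Then a smooth path starting in $\{f=0\}$, whose velocity is a linear combination of the $Y_i$ with smooth coefficients, remains in $\{f=0\}$.

\begin{proposition}\label{prop:parallel}
If $F_p(M,g)=c_p$, then on the universal cover $\widetilde M$ the bundle $E$ has a $D$-parallel subbundle $V$ of rank $p$, which is orthogonal to $\nu$ along the boundary.
\end{proposition}

\begin{proof}
We first find an extremal form. By Proposition~\ref{prop:estimate}, $\|K\|=c_p$. Choose smooth forms $\omega_j$ with $\|\omega_j\|_\infty\leq1$ and unit simple $(p-1)$-vectors $\theta_j$ with $(K\omega_j)(\theta_j)\to c_p$. Along a subsequence, $\theta_j\to\theta$ and $\omega_j$ converges weakly in $L^2$ to a form $\omega$. By convexity, $\omega$ has comass at most one almost everywhere. Let $\Psi$ and $w\geq0$ be associated with $\omega$ by \eqref{eq:w}. For each $t>0$ the operator $e^{-t\LL}:L^2\to C^0$ is compact, so the corresponding functions $w_j(\cdot,t)$ converge uniformly to $w(\cdot,t)$. By \eqref{eq:deficit}, Fatou's lemma and $k>0$, the closed set
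\[
\Z=\{\xi\in\G:w(\xi,t)=0\text{ for all }t>0\}
\]
contains $e_0\wedge\theta$.

Fix an interior point $y$. We claim that the fiber $\Z_y$ is nonempty. Otherwise, by compactness of $\G_y$, there are $t_1,\ldots,t_N>0$ such that $\sum_iw(\cdot,t_i)>0$ on $\G_y$. This sum then dominates a nonzero smooth function $\psi_0\geq0$ on $M$ supported near $y$. By Lemma~\ref{lem:comparison}, $\sum_iw(\cdot,t_i+t)$ dominates the Neumann heat flow of $\psi_0$, which is positive on all of $M$ for $t>0$. This is impossible at $e_0\wedge\theta$.

Next, $\Z$ is invariant under $D$-parallel transport in the interior. For orthogonal $U$ we have
\[
\Psi_t(U\xi)-\Psi_t(\xi)=w(\xi,t)-w(U\xi,t).
\]
Consequently, in a relatively compact chart of $\G\times(0,\infty)$ over the interior, the hypotheses of Lemma~\ref{lem:algebra} hold at every point with $\delta=C\,N(w)$. By \eqref{eq:evolution}, $\Delta^hw\leq\partial_tw+C\,N(w)$. Absorbing the first order terms gives \eqref{eq:bony} with $f=w$ and $Y_i=\widetilde e_i$, and the invariance follows.

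The function $r$ takes only finitely many values on each fiber of $\Z$. Indeed, $u(r(\xi),t)=\Psi_t(\xi)$ on $\Z$, and the right side is linear in $\xi$. By Lemma~\ref{lem:independent}, elements of one fiber with distinct values of $r$ are linearly independent in $\Lambda^pE$.

Now let $\xi\in\Z_y$, and let $\mathcal O\subset\Z_y$ be its orbit under the restricted holonomy group of $D$ on the interior. This orbit is connected. Its parallel transport along a short geodesic from $y$ is a connected subset of a fiber of $\Z$, on which $r$ must be constant. By \eqref{eq:develop},
\[
|(\cos s\,e_0+\sin s\,X)\wedge\xi'|^2
\]
is independent of $\xi'\in\mathcal O$ for every unit $X\in T_yM$ and every small $s$. The quadratic forms $e\mapsto|e\wedge\xi'|^2$ thus agree on an open cone in $E_y$, and hence everywhere. Their null spaces are the planes of the $\xi'$. So the plane of $\xi$ is invariant under restricted holonomy, and extends to a parallel subbundle $V$ on $\widetilde M$.

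Since $\Z$ is closed, the fiber of $V$ at a boundary point is also the plane of an element $\xi\in\Z$. Its projection $\xi^{\mathrm{tan}}$ to $\Lambda^p\nu^\perp$ is simple. From $\iota_\nu\Psi_t=0$ and $w\geq0$ we obtain
\[
u(r(\xi),t)=\Psi_t(\xi^{\mathrm{tan}})\leq|\xi^{\mathrm{tan}}|\max u(\cdot,t).
\]
As $t\to\infty$, the function $u$ converges uniformly to a positive constant. Hence $|\xi^{\mathrm{tan}}|=1$, which means that $V\perp\nu$.
\end{proof}

\section{Rigidity in the closed case}

The following argument is the one behind Gallot's theorem that a reducible cone over a complete manifold is flat \cite{Gallot}. We give it in a form that allows a boundary.

Let $\widehat M=(0,\infty)\times\widetilde M$ carry the metric $d\rho^2+\rho^2g$. Under the identification $\partial_\rho\mapsto e_0$, $\rho^{-1}X\mapsto X$, its Levi-Civita connection $\widehat\nabla$ is the pullback of $D$. A subbundle $V$ as in Proposition~\ref{prop:parallel} thus gives a parallel splitting $T\widehat M=V_1\oplus V_2$ with $V_1=V$ and $V_2=V^\perp$. Both summands are nonzero, since $1\leq p\leq n$. Decompose the Euler field accordingly as $\rho\,\partial_\rho=Z_1+Z_2$. Its covariant derivative is the identity, so
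\begin{equation}\label{eq:euler}
\widehat\nabla Z_i=\pi_{V_i},\qquad \rho^2=|Z_1|^2+|Z_2|^2.
\end{equation}
Both $Z_1$ and $Z_2$ are tangent to the boundary, because $V_1$ and $\partial_\rho$ are.

\begin{lemma}\label{lem:flat}
Under the hypotheses of Theorem~\ref{thm:closed} or Theorem~\ref{thm:boundary}, if $F_p(M,g)=c_p$, then $\widehat M$ is flat. Equivalently, $\R=\Id$.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, along the flow of $-Z_1$ the length $|Z_1|$ decays like $e^{-s}$ and $|Z_2|$ is constant. A forward orbit starting where $Z_2\neq0$ therefore has bounded speed and stays in a region $0<\rho_0\leq\rho\leq\rho_1$. This region is metrically complete, so the orbit exists for all $s\geq0$. The curvature $\widehat R$ is bounded there because $M$ is compact.

Near an interior point, $\widehat M$ is a Riemannian product with factors tangent to $V_1$ and $V_2$, and $\widehat R=\widehat R_1+\widehat R_2$. By \eqref{eq:euler}, $Z_1$ is a vector field on the first factor, and the flow of $-Z_1$ is a homothety of that factor with ratio $e^{-s}$. Hence $|\widehat R_1|$ is multiplied by $e^{2s}$ along interior orbits. It must vanish wherever $Z_2\neq0$. Such points are dense, since $\widehat\nabla Z_2\neq0$, so $\widehat R_1=0$. Interchanging the factors gives $\widehat R_2=0$.
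\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The bounds for cycles and for primitives are contained in Proposition~\ref{prop:estimate}. Together with Lemma~\ref{lem:sphere}, they give $F_p(S^n)=c_p$. The equality case is Lemma~\ref{lem:flat}.
\end{proof}

When $p$ is even, the forms \eqref{eq:calibration} are invariant under the antipodal map. Testing a filling of $\mathbb{RP}^{p-1}\subset\mathbb{RP}^n$ against them shows that $F_p(\mathbb{RP}^n)=c_p$, as stated in the introduction.

\section{Rigidity in the presence of a boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The inequality is Proposition~\ref{prop:estimate}. The closed hemisphere contains a great sphere $S^{p-1}$, and any filling of it in the hemisphere is a filling in $S^n$. By Lemma~\ref{lem:sphere}, the hemisphere attains equality.

Conversely, suppose that $F_p(M,g)=c_p$. By Lemma~\ref{lem:flat}, $\widehat M$ is flat. The components of $Z_1$ and $Z_2$ in parallel frames of $V_1$ and $V_2$ define a local isometry into $\mathbb R^p\times\mathbb R^{n+1-p}$, under which $Z_1$ and $Z_2$ become the position fields of the factors. The boundary of $\widehat M$ is tangent to $V_1$ and to $Z_2$. Locally it is therefore of the form $\mathbb R^p\times\Gamma$, where $\Gamma$ is a hypersurface invariant under dilations. Consequently, the norm of its second fundamental form is multiplied by $e^s$ along the flow of $-Z_2$.

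This norm equals $\rho^{-1}|A|$, which is bounded along every forward orbit starting where $Z_1\neq0$. Hence $A=0$ at all such boundary points. They are dense in the boundary, since $V_1$ is tangent to it. Thus $M$ has constant curvature one and totally geodesic boundary.

The double of $M$ is then a smooth closed manifold covered by the unit sphere. The preimage of $\Sigma$ is a nonempty disjoint union of great hyperspheres. Any two great hyperspheres meet, so there is exactly one, and a closed hemisphere covers $M$. Every deck transformation of this covering fixes the center of the hemisphere and is therefore trivial.
\end{proof}

\section{Curves under a Ricci curvature bound}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Let $\alpha$ be a coclosed one-form, and suppose that $\omega=\dd\alpha$ has comass at most one. We show that $f=|\alpha|$ is at most $1+\pi/2$.

The normal form of a two-form gives $|\omega|^2\leq n/2$. Put $Y=\alpha^\sharp$. Since $\operatorname{div}Y=0$ and $|\nabla Y|^2\geq\frac12|\omega|^2$, the Ricci identity gives
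\begin{equation}\label{eq:div}
\operatorname{div}(\nabla_YY)=\Ric(Y,Y)+|\nabla Y|^2-|\omega|^2\geq(n-1)f^2-\frac n4.
\end{equation}
Integrating over $M$ shows that the mean of $f^2$ is less than $\frac12$. Hence the set $\{f>1\}$ has less than half the volume of $M$.

Let $t\in(1,\max f)$ be a regular value of $f$. The right side of \eqref{eq:div} is positive on $\{f>t\}$. On the boundary of this set, with outward unit normal $N=-\nabla f/|\nabla f|$,
\[
\langle\nabla_YY,N\rangle=\langle\nabla_NY,Y\rangle+\omega(Y,N)\leq-t|\nabla f|+t.
\]
The divergence theorem gives $\int_{\{f=t\}}|\nabla f|\leq|\{f=t\}|$. By the coarea formula and Cauchy--Schwarz,
\[
-\frac d{dt}\vol\{f>t\}=\int_{\{f=t\}}\frac1{|\nabla f|}\geq|\{f=t\}|.
\]
Let $s(t)\in(0,\pi/2)$ be the radius of a ball in $S^n$ occupying the same fraction of the total volume as $\{f>t\}$ does in $M$. The L\'evy--Gromov inequality \cite[Appendix~C]{GromovBook} states that $|\{f=t\}|/\vol M$ is at least the boundary area of this ball divided by $|S^n|$. Therefore $s'(t)\leq-1$ for almost every $t\in(1,\max f)$. Since $s$ is monotone, $\max f\leq1+\pi/2$.

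Now let $T$ be a one-cycle. By Bochner's theorem $b_1(M)=0$, so $\dd\alpha\mapsto T(\alpha)$ is a well-defined functional on smooth exact two-forms. Choosing $\alpha$ coclosed shows that its norm with respect to the comass is at most $(1+\pi/2)\Mass(T)$. A Hahn--Banach extension to all two-forms is a current $S$ with $\partial S=T$ and $\Mass(S)\leq(1+\pi/2)\Mass(T)$.
\end{proof}

\end{document}
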